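\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\nsum}{\mathbin{\#}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
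\def\SD{\mathsf{SD}}
\def\om{\omega}
\def\la{\langle}
\def\ra{\rangle}

\title{Exact Ramsey ordinals for barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcone, Montalb\'an and Volpi attached Ramsey ordinals to the finite Ramsey theorem for barriers. We compute these ordinals for an unbounded number of colors and all countable heights. The answer extends their formula when the colored barrier has limit height, and corrects it at successor heights. We also find the exact value for each fixed number of colors, whenever the colored barrier has limit height or the height required of the homogeneous set is an infinite power of $\om$. The remaining cases include the classical finite Ramsey numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The finite Ramsey theorem becomes much stronger when the size demanded of a homogeneous set may depend on its elements. Paris and Harrington \cite{PH} showed that asking for $|t|>\min t$ already takes it beyond Peano arithmetic. Ketonen and Solovay \cite{KS} explained this by measuring finite sets with ordinals, and in their calculus of $\alpha$-large sets the Ramsey numbers become ordinals as well.

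Below $\varepsilon_0$, upper and lower bounds for colorings of $n$-tuples were obtained in \cite{BK02, BK06, KPW}. For pairs, Le Hou\'erou and Patey \cite{LP}, improving on Ko{\l}odziejczyk and Yokoyama \cite{KY}, recently proved that $\om^{jk+3}$-largeness suffices to find an $\om^j$-large homogeneous set for $k$ colors. Here $j$ is finite and the minimum of the set is above an absolute constant. Their exponent is optimal up to an additive constant.

Marcone, Montalb\'an and Volpi \cite{MMV} measure both the colored sets and the homogeneous set by barriers. Their Ramsey ordinal $\Ram(\alpha)^\gamma_k$ is the height needed to guarantee a homogeneous set of height $\alpha$ when a barrier of height $\gamma$ is colored with $k$ colors. Its supremum over $k$ is $\Ram(\alpha)^\gamma_{<\om}$. Their main theorem reads as follows, where $\varphi_{\log\gamma}$ is a composition of Veblen functions and $\zeta$ is an ordinal carrying a nested system of fundamental sequences.

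\begin{statement}[{\cite[Theorem 4.8]{MMV}}]\label{MMVthm}
If $\gamma<\alpha<\Gamma_\zeta$ and $\alpha\ge\om$, then $\Ram(\alpha)^{1+\gamma}_{<\om}=\varphi_{\log\gamma}(\alpha\cdot\om)$.
\end{statement}

For a fixed number of colors, the value is computed in \cite{MMV} only for $\gamma=0$. We remove the restrictions on $\alpha$ and $\gamma$ and obtain exact values for fixed $k$. Write $\gamma=\lambda+n$, with $\lambda$ zero or a limit and $n$ finite. For all $k\ge2$ and all infinite countable $\alpha$ we prove that
\[
\Ram(\alpha)^{1+\gamma}_k=
\begin{cases}
\varphi_{\log\gamma}(\alpha\otimes k) & \text{if } n=0,\\
\varphi_{\log\lambda}\big(2_{n-1}(\om^{\mu\otimes k})\big) & \text{if $n>0$ and } \alpha=\om^\mu.
\end{cases}
\]
Here $\otimes$ is the natural product and $2_j$ is the $j$-th iterate of ordinal exponentiation in base $2$. We also determine $\Ram(\alpha)^{1+\gamma}_{<\om}$ for all countable $\alpha$ and $\gamma$. For infinite $\alpha$ it is
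\[
\varphi_{\log\gamma}(\alpha\cdot\om)\ \text{ if } n=0,
\qquad\qquad
\varphi_{\log(\gamma-1)}(\alpha^\om)\ \text{ if } n>0.
\]
Thus Statement \ref{MMVthm} needs a correction at successor $\gamma$. For example, $\Ram(\om)^2_{<\om}$ is $\om^\om$, as the bounds of \cite{KS, LP} suggest, and not $\om^{\om^2}$. Remark \ref{rem:compare} locates the discrepancy.

We do not give a general formula when $k$ is fixed, $\gamma$ is a successor and $\alpha$ is not an infinite power of $\om$. There the finite Ramsey numbers appear even for infinite $\alpha$: we show for instance that $\Ram(\om\cdot4)^2_2=\om^2\cdot(R(5,5)-1)$.

Section \ref{sec:largeness} collects what we need about trees and barriers, and Section \ref{sec:ordinals} states the results. Section \ref{sec:pairs} treats pairs. Section \ref{sec:low} proves the lower bounds. Its main point is that no colors have to be added when the exponent is raised, and it uses no system of fundamental sequences. Section \ref{sec:up} proves the upper bounds and completes the computation. One transfinite construction used in Section \ref{sec:low} is carried out separately, in Section \ref{sec:peeling}.

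\section{Trees and Largeness}\label{sec:largeness}

Our notation is mostly that of \cite{MMV}, whose statements we cite by their numbers in the arXiv version. Subsets of $\N$ are identified with their increasing enumerations. For sequences of numbers or of ordinals, $\sqsubseteq$ is the initial segment relation and $\sigma\tau$ is the concatenation, in which we write $x$ for $\la x\ra$. For sets, the notation $st$ presupposes $s<t$, that is, $s$ lies entirely below $t$. Deleting the first entry of $\sigma$ gives $\sigma^-$, deleting the first $j$ entries gives $\sigma^{-j}$ (which is empty if $j\ge|\sigma|$), and deleting the last entry gives $\sigma^*$. The natural sum of ordinals is $\nsum$, so $\alpha\otimes k$ is the natural sum of $k$ copies of $\alpha$.

\subsection{Trees}

A \emph{tree} is a nonempty set $F$ of finite sequences closed under initial segments. If $F$ is well founded, let $\height_F(\sigma)=\sup\{\height_F(\sigma x)+1:\sigma x\in F\}$ and $\height(F)=\height_F(\emptyset)$. Otherwise let $\height(F)=\infty$. We have $\height(F)\le\beta$ exactly when $F$ has a \emph{ranking} into $\beta$, that is, a map from its nonempty members to $\beta$ which strictly decreases under extension. The height of a finite union of trees is the maximum of their heights. We write $D(\beta)$ for the tree of strictly decreasing sequences in $\beta$, which has height $\beta$.

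\begin{definition}
Let $L=(L_y)_{y\in Y}$ be a family of finite sets. An \emph{$L$-labeling} of a finite sequence $\sigma$ from $Y$ is a sequence $\tau$ of the same length with $\tau(j)\in L_{\sigma(j)}$ for all $j$. For a tree $F$, let $F^L$ be the tree of sequences which have an $L$-labeling in $F$. When $Y=\N$ we keep only the increasing sequences. We say that $(L_x)_{x\in\N}$ \emph{exhausts} $\beta$ if $L_0\subseteq L_1\subseteq\cdots$ and $\bigcup_xL_x=\beta$.
\end{definition}

\begin{lemma}\label{labels}
We have $\height(F^L)\le\height(F)$. If $L$ exhausts $\beta$, then $\height(D(\beta)^L)=\beta$.
\end{lemma}

\begin{proof}
Rank $\sigma\in F^L$ by the largest height in $F$ of one of its finitely many labelings. For the second claim, induction on $\xi$ shows that a set with a decreasing labeling ending in $\xi$ has height at least $\xi$ in $D(\beta)^L$.
\end{proof}

The next lemma is a form of the pigeonhole principle of \cite[Section 5]{MMV}.

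\begin{lemma}\label{pigeon}
Let $F_0,\dots,F_{k-1}$ be well founded trees of finite sets. The tree of disjoint unions $s_0\cup\dots\cup s_{k-1}$ with $s_i\in F_i$ has height at most $\height(F_0)\nsum\cdots\nsum\height(F_{k-1})$.
\end{lemma}

\begin{proof}
Rank a set by the largest value of $\height_{F_0}(s_0)\nsum\cdots\nsum\height_{F_{k-1}}(s_{k-1})$ over its finitely many partitions of this kind.
\end{proof}

\subsection{Fronts and Barriers}

A \emph{front} with infinite \emph{base} $M\subseteq\N$ is a family $\B$ of finite subsets of $M$ such that each infinite subset of $M$ has exactly one initial segment in $\B$. The base is $\N$ unless we indicate otherwise. We write $\mathbf n$ for the front $[\N]^n$ and call $\mathbf 0=\{\emptyset\}$ \emph{degenerate}.

A finite subset of the base is \emph{$\B$-size} if it belongs to $\B$, \emph{$\B$-large} if it has an initial segment in $\B$, and \emph{$\B$-small} if it is not $\B$-large. Let $S(\B)$ be the set of $\B$-small sets, $T(\B)=S(\B)\cup\B$, and $\height(\B)=\height(T(\B))$. If $\B$ is nondegenerate, then $\height(\B)=1+\height(S(\B))$. For $s\in T(\B)$, the family $\B_s=\{t:st\in\B\}$ is a front on the part of the base above $s$, and its height is $\height_{T(\B)}(s)$.

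A front is a \emph{smooth barrier} if largeness survives lowering elements: whenever $s$ is large, $|t|=|s|$ and $t(j)\le s(j)$ for all $j$, also $t$ is large. This rewords \cite[Definition 2.18]{MMV}. In a smooth barrier, supersets of large sets are large and proper subsets of $\B$-size sets are small. Moreover each $\B_s$ is smooth.

The sum of two fronts is $\A\oplus\B=\{st:s\in\B,\ t\in\A\}$, so the right summand comes first. A sum of smooth barriers is smooth and has height $\height(\A)+\height(\B)$ \cite[Definition 2.20 and Remark 2.21]{MMV}. An \emph{$\SD$-barrier} is a sum of smooth barriers whose heights are, in order, the terms of the Cantor normal form of its own height.

There are $\SD$-barriers of every countable height, and the only one of finite height $n$ is $\mathbf n$. For every front $\B$ there is an $\SD$-barrier $\B'$ with the same base and height such that $\B\subseteq T(\B')$; see \cite{Mar} and \cite[Lemma 2.19 and Corollary 2.32]{MMV}. We use this in the following form.

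\begin{lemma}\label{cover}
Let $F$ be a tree of finite sets with $\height(F)\le\beta<\om_1$. There are $\SD$-barriers $\B$ of height $\beta$ and $\B'$ of height $1+\beta$ with $F\subseteq T(\B)$ and $F\subseteq S(\B')$.
\end{lemma}

\begin{proof}
Enlarge $F$ to a tree of height $\beta$, and add all one-point extensions of its nodes that are not leaves. The height is unchanged and the leaves now form a front, so the result just quoted gives $\B$. To get $\B'$, apply this to the tree obtained by adding all one-point extensions of all nodes of $F$, which has height $1+\height(F)$.
\end{proof}

\section{Ramsey Ordinals}\label{sec:ordinals}

Let $[s]^\C$ be the set of $\C$-size subsets of $s$. Given $c\colon[s]^\C\to k$, a set $t\subseteq s$ is \emph{homogeneous of color $i$} if every element of $[t]^\C$ has color $i$. This may hold vacuously.

\begin{definition}[{\cite[Definitions 4.1 and 4.5]{MMV}}]
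The relation $\B\to(\A)^\C_k$ holds if for every $s\in\one\oplus\B$, every $c\colon[s]^\C\to k$ has a homogeneous $(\C\oplus\A)$-size set. The ordinal $\Ram(\alpha)^\gamma_k$ is the least $\beta$ such that, whenever $\A$ and $\C$ are $\SD$-barriers of heights $\alpha$ and $\gamma$, some $\SD$-barrier $\B$ of height $\beta$ satisfies $\B\to(\A)^\C_k$. Finally, $\Ram(\alpha)^\gamma_{<\om}=\sup_k\Ram(\alpha)^\gamma_k$.
\end{definition}

In \cite{MMV} the common base of $\A$ and $\B$ may be any final segment of the base of $\C$. This makes no difference. Restricting $\C$ to that segment gives an $\SD$-barrier of the same height \cite[Remark 2.33]{MMV}, and the segment can be identified with $\N$.

\begin{definition}
Let $F_0,\dots,F_{k-1}$ be trees of finite sets. A coloring $c\colon[s]^\C\to k$ is \emph{bad} for these trees if, for each $i$, all its homogeneous sets of color $i$ lie in $F_i$. The finite sets $s$ which have a bad coloring form a tree $\Bad^\C(F_0,\dots,F_{k-1})$, closed under subsets. We write $\Bad^\C_k(F)$ when every $F_i$ equals $F$.
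\end{definition}

\begin{lemma}\label{badheight}
For $\gamma\ge1$, $\Ram(\alpha)^\gamma_k$ is the supremum of $\height(\Bad^\C_k(S(\C\oplus\A)))$ over the $\SD$-barriers $\A$ and $\C$ of heights $\alpha$ and $\gamma$. It is nondecreasing in $\alpha$.
\end{lemma}

\begin{proof}
The relation $\B\to(\A)^\C_k$ says that $\Bad^\C_k(S(\C\oplus\A))\subseteq T(\B)$. So the first claim follows from Lemma \ref{cover}. (The supremum is countable, since Section \ref{sec:up} bounds it directly.) The second also follows from Lemma \ref{cover}, because $T(\A)\subseteq T(\A')$ implies $S(\C\oplus\A)\subseteq S(\C\oplus\A')$.
\end{proof}

If $k=1$ or $\alpha=0$, the tree in Lemma \ref{badheight} is $S(\C\oplus\A)$ itself, and $\Ram(\alpha)^{1+\gamma}_k=\gamma+\alpha$. We leave these cases aside.

The Veblen functions are $\varphi_0(\xi)=\om^\xi$ and, for $\delta>0$, the enumeration $\varphi_\delta$ of the common fixed points of all earlier ones. If $\gamma=\om^{\delta_0}+\dots+\om^{\delta_j}$ in Cantor normal form, then $\varphi_{\log\gamma}=\varphi_{\delta_0}\circ\dots\circ\varphi_{\delta_j}$, and $\varphi_{\log0}$ is the identity. Put $2_0(\xi)=\xi$ and $2_{j+1}(\xi)=2^{2_j(\xi)}$. Recall that $2^{\om\cdot\xi}=\om^\xi$.

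Let $r(m_0,\dots,m_{k-1})$ be the largest size of a set whose pairs can be colored so that, for each $i<k$, the homogeneous sets of color $i$ have at most $m_i$ elements. Write $r_k(m)$ when all $m_i$ equal $m$, so that $r_k(1)=1$. Finally, if $\lambda$ is a limit whose Cantor normal form ends with $\om^\delta$, let $\iota(\lambda)=0$ if $\om^\delta<\varphi_\delta(0)$, and $\iota(\lambda)=1$ if $\om^\delta=\varphi_\delta(0)$. In particular $\iota(\lambda)=0$ for $\lambda<\Gamma_0$.

\begin{theorem}[Main Theorem]\label{main}
Let $k\ge2$ and $m\ge1$ be finite, and let $\alpha\ge\om$, $\mu\ge1$ and $\gamma$ be countable. Write $\gamma=\lambda+n$, with $\lambda$ zero or a limit and $n$ finite.
\begin{enumerate}[(1)]
\item If $n=0$, then $\Ram(\alpha)^{1+\gamma}_k=\varphi_{\log\gamma}(\alpha\otimes k)$.
\item If $n=0$ and $\gamma>0$, then $\Ram(m)^{1+\gamma}_k=\varphi_{\log\gamma}(mk-2+\iota(\gamma))$.
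\item If $n\ge1$ and $\om^\mu\le\alpha\le\om^\mu\cdot m$, then
\[
\varphi_{\log\lambda}\big(2_{n-1}(\om^{\mu\otimes k})\big)\le\Ram(\alpha)^{1+\gamma}_k\le\varphi_{\log\lambda}\big(2_{n-1}(\om^{\mu\otimes k}\cdot r_k(m))\big).
\]
In particular $\Ram(\om^\mu)^{1+\gamma}_k=\varphi_{\log\lambda}(2_{n-1}(\om^{\mu\otimes k}))$.
\item If $n=1$, then $\Ram(\om^\mu\cdot m)^{1+\gamma}_k=\varphi_{\log\lambda}(\om^{\mu\otimes k}\cdot r_k(m))$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{allcolors}
For all countable $\alpha\ge1$ and $\gamma=\lambda+n$ as above,
\[
\Ram(\alpha)^{1+\gamma}_{<\om}=
\begin{cases}
\varphi_{\log\gamma}(\alpha\cdot\om)&\text{if } n=0,\\
\varphi_{\log(\gamma-1)}(\alpha^\om)&\text{if $n>0$ and }\alpha\ge\om,\\
\varphi_{\log\lambda}(\om)&\text{if $n>0$ and }\alpha<\om.
\end{cases}
\]
\end{theorem}

\begin{remark}\label{rem:compare}
Let $\gamma$ be a successor, and let $\om^\mu$ be the leading term of an infinite $\alpha$. Statement \ref{MMVthm} evaluates $\varphi_{\log(\gamma-1)}$ at $\om^{\om^{\mu+1}}$, whereas Theorem \ref{allcolors} evaluates it at $\alpha^\om=\om^{\mu\cdot\om}$. These agree only if $\mu=\om^\mu$, and otherwise the first is too large.

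The gap is in the lower bound of \cite{MMV}. The coloring of \cite[Definition 6.6]{MMV} compares two ordinals, $p_\gamma(A)$ and $p_\gamma(A^-)$, but \cite[Lemma 6.13]{MMV} shows only that the first is determined by a $(1+\gamma)$-size set. For $\gamma=1$ the comparison involves three points. The upper bound $\Ram(\alpha)^{1+\gamma}_k\le\varphi_{\log\gamma}(\alpha\otimes k)$ of \cite[Theorem 7.1]{MMV} is not affected, and Theorem \ref{main}(1) shows that it is attained for limit $\gamma$ and infinite $\alpha$.
\end{remark}

\section{Colorings of Pairs}\label{sec:pairs}

For pairs, the natural sum of the pigeonhole principle gives way to a natural product. This is to be expected from earlier work. Blass and Gurevich \cite{BG} found the natural product in the related problem of covering a transitive relation by well founded ones. Causey and Doebele \cite{CD} proved a sharp structure theorem for colorings of pairs in well founded trees, and we do not regard the case $m_i=1$ below as essentially new. We give a direct proof by the grouping method of \cite{PY, KY}, which also yields the finite coefficient.

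\begin{theorem}\label{pairs}
Suppose $\height(F_i)\le\om^{\mu_i}\cdot m_i$ for $i<k$, where $\mu_i\ge0$ and $1\le m_i<\om$. Then
\[
\height(\Bad^{\two}(F_0,\dots,F_{k-1}))\le\om^{\mu_0\nsum\cdots\nsum\mu_{k-1}}\cdot r(m_0,\dots,m_{k-1}).
\]
\end{theorem}

\begin{proof}
Call the two factors on the right $\kappa$ and $r$, and argue by induction on $\kappa$. For nonempty $u\in F_i$ write $\height_{F_i}(u)=\om^{\mu_i}\cdot l+\eta$ with $l<m_i$ and $\eta<\om^{\mu_i}$, and call $l$ the \emph{level} of $u$. Let $G_{i,u}$ be the tree of those $v$ such that $uv$ is in $F_i$ and has the same level as $u$. Its height is at most $\eta$. Put
\[
B_{i,u}=\Bad^{\two}(F_0,\dots,F_{i-1},G_{i,u},F_{i+1},\dots,F_{k-1}).
\]
Then $\height(B_{i,u})<\kappa$. For $\eta>0$ this follows from the induction hypothesis. For $\eta=0$ we have $B_{i,u}=\{\emptyset\}$, since singletons are homogeneous of every color.

For $x\in\N$, let $J_x$ be the union of $\{\emptyset\}$ and the finitely many $B_{i,u}$ with $\max u\le x$. Let $M_x$ be the tree of disjoint unions of $k^{x+r}$ members of $J_x$. By Lemma \ref{pigeon}, $\height(M_x)<\kappa$. Every nonempty $s$ splits uniquely as $I_0I_1\cdots I_jz$, where $I_0=\{\min s\}$, each $I_{l+1}$ is the shortest initial segment of the remainder which is not in $M_{\max I_l}$, and $z\in M_{\max I_j}$. We claim that $j<r$ if $s$ has a bad coloring. The theorem follows, because then
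\[
s\mapsto\kappa\cdot(r-1-j)+\height_{M_{\max I_j}}(z)
\]
is a ranking into $\kappa\cdot r$.

Suppose that $c$ is a bad coloring of $s$ and $j\ge r$. We choose nonempty $g_l\subseteq I_l$ for $l=r,r-1,\dots,1$. Let $x=\max I_{l-1}$. Classify the points of $I_l$ by the colors they form with the points of $I_0\cup\dots\cup I_{l-1}$ and with $\min g_{l+1},\dots,\min g_r$. There are at most $k^{x+r}$ classes, so one of them is not in $J_x$. Let it be $g_l$. Finally let $g_0=I_0$.

For $l<l'$, all pairs from $g_l\times g_{l'}$ have the color of $\{\min g_l,\min g_{l'}\}$. By the definition of $r$, there are $i<k$ and $l_0<\dots<l_{m_i}$ such that all pairs between distinct sets $g_{l_a}$ have color $i$.

Start with $u_0=\{\min g_{l_0}\}$. Suppose $a<m_i$ and $u_a\subseteq g_{l_0}\cup\dots\cup g_{l_a}$ is homogeneous of color $i$, so that $u_a\in F_i$. Since $g_{l_{a+1}}\notin B_{i,u_a}$ and $c$ is bad, $g_{l_{a+1}}$ contains a homogeneous set $v\notin G_{i,u_a}$ of color $i$. Then $u_{a+1}=u_av$ is homogeneous of color $i$, so it lies in $F_i$, and its level is below that of $u_a$. This produces $m_i+1$ distinct levels, which is impossible.
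\end{proof}

Our lower bounds come from colorings of sets of ordinals.

\begin{definition}
For $d\colon[\beta]^n\to k$, let $H_i(d)\subseteq D(\beta)$ be the tree of decreasing sequences all of whose $n$-element subsets have color $i$. We say that $d$ is \emph{bounded by} $(\alpha_0,\dots,\alpha_{k-1})$ if $\height(H_i(d))\le\alpha_i$ for all $i$. It is \emph{bounded by $\alpha$} if this holds with every $\alpha_i=\alpha$.
\end{definition}

If $\mu=\om^{\nu_1}+\dots+\om^{\nu_N}$ in Cantor normal form and $\rho_l=\om^{\om^{\nu_l}}$, then
\begin{equation}\label{factor}
\om^\mu=\rho_1\cdots\rho_N\qquad\text{and}\qquad\om^{\mu\otimes k}=\rho_1^k\cdots\rho_N^k.
\end{equation}

\begin{lemma}\label{pairslow}
Some $k$-coloring of $[\om^{\mu\otimes k}\cdot r_k(m)]^2$ is bounded by $\om^\mu\cdot m$.
\end{lemma}

\begin{proof}
Let $d$ on $[\beta]^2$ and $d'$ on $[\beta']^2$ be bounded by $(\alpha_i)_i$ and $(\alpha'_i)_i$. Color the pair $\{\beta\xi'+\xi,\beta\eta'+\eta\}$ from $\beta\cdot\beta'$ by $d'(\xi',\eta')$ if $\xi'\ne\eta'$, and by $d(\xi,\eta)$ otherwise. Given a homogeneous sequence of color $i$, let $\sigma'$ list its distinct quotients, and let $\sigma$ list the remainders that go with the last quotient. The ranking $\alpha_i\cdot\height_{H_i(d')}(\sigma')+\height_{H_i(d)}(\sigma)$ shows that this product coloring is bounded by $(\alpha_i\cdot\alpha_i')_i$.

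The constant coloring of $[\rho]^2$ with value $i$ has bound $\rho$ in color $i$ and $1$ in the other colors. Multiply such colorings along the second product in \eqref{factor}, giving the $k$ copies of each $\rho_l$ different colors. Then multiply by a coloring that witnesses the value of $r_k(m)$.
\end{proof}

\section{The Lower Bound}\label{sec:low}

Throughout this section $k\ge2$ and all ordinals are countable. We prove the following three results.

\begin{proposition}\label{finitelow}
For $\mu,n\ge1$, some $k$-coloring of $[2_{n-1}(\om^{\mu\otimes k})]^{n+1}$ is bounded by $\om^\mu$.
\end{proposition}

\begin{theorem}\label{lowbound}
Let $\lambda$ be zero or a limit. Let $\alpha$ and $\beta$ be infinite, with $\alpha$ a limit if $n>0$. If some $d\colon[\beta]^{n+1}\to k$ is bounded by $\alpha$, then $\Ram(\alpha)^{1+\lambda+n}_k\ge\varphi_{\log\lambda}(\beta)$.
\end{theorem}

\begin{theorem}\label{lowm}
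If $\lambda$ is a limit and $1\le m<\om$, then $\Ram(m)^\lambda_k\ge\varphi_{\log\lambda}(mk-2+\iota(\lambda))$.
\end{theorem}

Together they give all the lower bounds in Theorem \ref{main}. For (1), apply Theorem \ref{lowbound} to a partition of $\alpha\otimes k$ into $k$ sets of order type $\alpha$. For (3), apply it to Proposition \ref{finitelow} and use monotonicity in $\alpha$. For (4), apply it to Lemma \ref{pairslow}. The bound in (2) is Theorem \ref{lowm}.

\subsection{Finite Exponents}

For $\beta\ge2$, view $\xi<\beta^\rho$ as its expansion in base $\beta$, a finitely supported function from $\rho$ to $\beta$. For $\xi>\eta$, let $\Delta(\xi,\eta)$ be the largest position where the two differ. At that position $\xi$ has the larger digit, so it is in the support of $\xi$. If $\xi_0>\dots>\xi_N$ and $\zeta_a=\Delta(\xi_a,\xi_{a+1})$, then
\begin{equation}\label{ultra}
\Delta(\xi_a,\xi_b)=\max\{\zeta_a,\dots,\zeta_{b-1}\}\qquad(a<b).
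\end{equation}
We start with triples, where the usual stepping-up argument would increase the number of colors.

\begin{lemma}\label{triples}
Let $\beta\ge2$ and $\rho\ge1$, and let $d\colon[\beta]^3\to k$ be bounded by $(\alpha_l)_{l<k}$. Suppose that $i\ne j$ and that $\alpha_j$ is a power of $\om$. Then some $k$-coloring of $[\beta^\rho]^3$ has the same bounds, except that $\alpha_i$ is replaced by $\alpha_i\cdot\rho$.
\end{lemma}

\begin{proof}
Give $\xi_0>\xi_1>\xi_2$ the color $i$ if $\zeta_0>\zeta_1$, the color $j$ if $\zeta_0<\zeta_1$, and the color $d(\xi_0(\zeta),\xi_1(\zeta),\xi_2(\zeta))$ if $\zeta_0=\zeta_1=\zeta$. Write $h_l$ for the height function of $H_l(d)$. We fix $\xi_0>0$, with support $P$, and bound the height of $\la\xi_0\ra$ among the homogeneous sequences of color $l$.

Let $\xi_0>\dots>\xi_N$ be such a sequence. A \emph{run at $\zeta$} is a maximal interval $\zeta_a=\dots=\zeta_b=\zeta$. By \eqref{ultra}, its digits $\tau_\zeta=\la\xi_a(\zeta),\dots,\xi_{b+1}(\zeta)\ra$ form a member of $H_l(d)$. If all earlier runs are at smaller positions, then $\zeta\in P$ and $\tau_\zeta$ starts with $\xi_0(\zeta)$.

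If $l\notin\{i,j\}$, there is at most one run. So the height is at most $\max_{\zeta\in P}h_l(\la\xi_0(\zeta)\ra)<\alpha_l$.

If $l=j$, the positions of the runs increase. Put $\tau_\zeta=\la\xi_0(\zeta)\ra$ for those $\zeta\in P$ with no run. The natural sum of the $h_j(\tau_\zeta)$ over $\zeta\in P$ decreases under extension, and it is below $\alpha_j$ because $\alpha_j$ is a power of $\om$.

If $l=i$, the positions of the runs decrease. Hence $\alpha_i\cdot\zeta+h_i(\tau_\zeta)$, taken at the last run, decreases under extension. So the height is at most $\max_{\zeta\in P}(\alpha_i\cdot\zeta+h_i(\la\xi_0(\zeta)\ra))<\alpha_i\cdot\rho$.
\end{proof}

From triples on, a variant of the Erd\H{o}s--Hajnal stepping-up lemma \cite[Section 4.7]{GRS} loses nothing.

\begin{lemma}\label{stepup}
Let $n\ge3$, and let $d\colon[\beta]^n\to k$ be bounded by a limit ordinal $\alpha$. Then some $k$-coloring of $[2^\beta]^{n+1}$ is bounded by $\alpha$.
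\end{lemma}

\begin{proof}
In base $2$ we always have $\zeta_a\ne\zeta_{a+1}$. Color $\xi_0>\dots>\xi_n$ by $d(\zeta_0,\dots,\zeta_{n-1})$ if $\zeta_0>\dots>\zeta_{n-1}$. Otherwise use the color $0$ if $\zeta_0<\zeta_1$, and the color $1$ if $\zeta_0>\zeta_1$.

Let $\xi_0>\dots>\xi_N$ be homogeneous of color $i$, with $N\ge n$. Consider the windows $\la\zeta_b,\dots,\zeta_{b+n-1}\ra$ for $b\le N-n$. If $i\ne0$, every window starts with a descent. If $i=0$, a window that starts with a descent is decreasing, so the next one also starts with a descent, as $n\ge3$. In both cases there is $a\le N-n$ with
\[
\zeta_0<\dots<\zeta_a>\dots>\zeta_{N-n}.
\]
By \eqref{ultra}, $\zeta_0,\dots,\zeta_a$ lie in the support $P$ of $\xi_0$. Also $\tau=\la\zeta_a,\dots,\zeta_{N-n}\ra$ is in $H_i(d)$. Indeed, for $a\le b_1<\dots<b_n\le N-n$, the color of $\xi_{b_1},\dots,\xi_{b_n},\xi_{b_n+1}$ is $d(\zeta_{b_1},\dots,\zeta_{b_n})$.

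Fix $\xi_0>0$ and let $\rho=\max_{\zeta\in P}\height_{H_i(d)}(\la\zeta\ra)<\alpha$. Assign to the sequence the ordinal $\rho+(|P|+n-N)$ if $N<n$ or $a=N-n$, and $\height_{H_i(d)}(\tau)$ otherwise. This decreases under extension, so $\la\xi_0\ra$ has height at most $\rho+|P|+n<\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finitelow}]
By Lemmas \ref{pairslow} and \ref{stepup} it suffices to treat $n=2$. Start from the constant coloring of $[\om]^3$ with value $0$, which is bounded by $(\om,2,\dots,2)$.

Suppose $\mu$ is finite. Apply Lemma \ref{triples} with $j=0$ and $\rho=\om^\mu$ for $i=1,\dots,k-1$ in turn, and then with $i=0$, $j=1$ and $\rho=\om^{\mu-1}$. All bounds become $\om^\mu$, and the underlying ordinal becomes $\om^{\om^{\mu k-1}}=2^{\om^{\mu k}}$.

Suppose $\mu$ is infinite, and use the weaker initial bounds $(\om,\dots,\om)$. Apply Lemma \ref{triples} along the second product in \eqref{factor}, using each $\rho_l$ once for each $i<k$, with any $j\neq i$. The bounds are always powers of $\om$ and end up as $\om\cdot\om^\mu=\om^\mu$. The underlying ordinal becomes $\om^{\om^{\mu\otimes k}}=2^{\om^{\mu\otimes k}}$.
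\end{proof}

\subsection{Saving Colors}

Until the end of the section $\lambda$ is a limit, unless stated otherwise, and $\om^\delta$ is the last term of its Cantor normal form. We show that a $k$-coloring of a barrier of height $\lambda$ can force a function with many more values to be constant, while still recording a prescribed color. First we need barriers with enough room.

\begin{lemma}\label{padding}
Let $\E$ be an $\SD$-barrier of height $\lambda$, and let $\G^y$, for $y\in\N$, be smooth barriers of height below $\om^\delta$. There is an $\SD$-barrier $\C$ of height $\lambda$ such that every $\C$-large set has the form $yaz$, where $a\in\G^y$, $yz$ is $\E$-large, and $xz$ is $\C$-large for all $x<y$.
\end{lemma}

\begin{proof}
Let $\C=\{ya_y\cdots a_0e: y \in \N,\ a_x\in\G^x\text{ for }x\le y,\ ye\in\E\}$. This is a front. Each $\C_x$ is $\E_x\oplus\G^0\oplus\dots\oplus\G^x$, with the summands restricted to the numbers above $x$, so it is smooth.

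A $\C$-large set has the form $ya_y\cdots a_0e$ with $ye$ $\E$-large. Put $z=a_{y-1}\cdots a_0e$. Then $yz$ is $\E$-large. If $x<y$, then $xe$ is $\E$-large, so $a_x\cdots a_0e$ is $\C_x$-large, and so are its supersets $z$ and $a_yz$. This gives the required form. It also shows that $\C$-largeness survives lowering the first element. Since each $\C_x$ is smooth, $\C$ is smooth.

Write $\E=\E'\oplus\E''$, where $\E''$ is the last summand, of height $\om^\delta$. Then $\C=\E'\oplus\C''$, where $\C''$ is the smooth barrier built from $\E''$ in the same way. We have $\height(\E''_y)\le\height(\C''_y)<\om^\delta$ for all $y$. So $\height(\C'')=\om^\delta$, and $\C$ is an $\SD$-barrier of height $\lambda$.
\end{proof}

The elements of $\C\oplus\mathbf n$ are the sets $vz$ with $|v|=n+1$ and $(\max v)z\in\C$.

\begin{lemma}\label{saving}
Let $\E$ be an $\SD$-barrier of height $\lambda$, let $G$ be a tree of finite sets with $\height(G)\le\om^\delta$, and let $K\colon\N\to\N$. There is an $\SD$-barrier $\C$ of height $\lambda$ with the following property. Let $s$ be finite. For each $v\in[s]^{n+1}$, let $Q_v$ and $d_v$ be functions on $\{z\subseteq s:v<z\}$ such that:
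\begin{enumerate}[(i)]
\item $Q_v$ takes at most $K(\max v)$ values;
\item $Q_v(z)=Q_v(z')$ whenever $z\sqsubseteq z'$ and $(\max v)z$ is $\E$-large;
\item $d_v(z)$ is a color below $k$ which is determined by $Q_v(z)$.
\end{enumerate}
Then there is $c\colon[s]^{\C\oplus\mathbf n}\to k$ such that:
\begin{enumerate}[(a)]
\item $c(vz)\in\{0,1,d_v(z)\}$;
\item if $tw$ is homogeneous of color $i$ and $w\in\C$, then $w=w_0w_1$ with $w_0\notin G$, in such a way that
\[
Q_v(z)=Q_v(w_1)\quad\text{and}\quad d_v(z)=i
\]
whenever $v\in[t]^{n+1}$, $v<z$ and $w_1\subseteq z\subseteq tw$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $K$ is nondecreasing. By Lemma \ref{cover}, choose smooth barriers $\mathcal H^y$ of height below $\om^\delta$ such that $b$ is $\mathcal H^y$-small whenever $yb\in G$. Let $\C$ be given by Lemma \ref{padding} for $\G^y=[\N]^{K(y)+2}\oplus\mathcal H^y$. Order the values of each $Q_v$ linearly, and put
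\[
c_v(z)=\begin{cases}
d_v(z)&\text{if }Q_v(z)=Q_v(z^-),\\
\min(\{0,1\}\setminus\{d_v(z^-)\})&\text{if }Q_v(z)\ne Q_v(z^-)=Q_v(z^{-2}),\\
0&\text{if }Q_v(z)<Q_v(z^-)\ne Q_v(z^{-2}),\\
1&\text{if }Q_v(z)>Q_v(z^-)\ne Q_v(z^{-2}).
\end{cases}
\]
Let $c(vz)=c_v(z)$ for $vz\in[s]^{\C\oplus\mathbf n}$, so that (a) holds. If $(\max v)z$ is $\C$-large, then $(\max v)z^{-j}$ is $\E$-large for $j\le2$. So by (ii) and (iii), whenever $(\max v)z$ is $\C$-large, $c_v(z)$ is the color of the $(\C\oplus\mathbf n)$-size initial segment of $vz$.

For (b), let $y=\min w$ and write $w=w_0w_1$ with $w_0^-\in\mathcal H^y$. Then $w_0\notin G$. Fix $v$ and $z$ as in (b), and let $x=\max v<y$. For $j\le K(x)$, the set $xz^{-j}$ contains $xw_1^{-(K(y)+2)}$, which is $\C$-large by Lemma \ref{padding}. Hence
\[
c_v(z^{-j})=i\qquad\text{for all }j\le K(x).
\]
Put $R_j=Q_v(z^{-j})$. For $j<K(x)$ we cannot have $R_j\ne R_{j+1}=R_{j+2}$, since the first two clauses would give $c_v(z^{-j})\ne c_v(z^{-(j+1)})$. So if $R_0\ne R_1$, then $R_j\ne R_{j+1}$ for all $j\le K(x)$. The last two clauses then make $R_0,\dots,R_{K(x)}$ strictly monotone, against (i).

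Thus $Q_v(z)=Q_v(z^-)$ and $d_v(z)=c_v(z)=i$. As $w_1$ is a final segment of $z$, repeating this gives $Q_v(z)=Q_v(w_1)$.
\end{proof}

\subsection{Infinite Exponents}

As in \cite[Section 6]{MMV}, we descend the Veblen hierarchy by peeling. Lemma \ref{saving} lets us use functions with unboundedly many values, in the manner of the regressive colorings of Kanamori and McAloon \cite{KM}. This is what removes both the extra colors and the hypothesis $\gamma<\alpha$.

\begin{definition}\label{def:peeling}
Let $\Sigma$ be the set of all infinite sequences of countable ordinals. A function $f$ on $\Sigma$ has \emph{depth at most $\rho$} if there is a tree $F$ with $\height(F)\le\rho$ such that $f(X)=f(Y)$ whenever $X$ and $Y$ share an initial segment outside $F$. We call $F$ a \emph{witness}. We call $f$ \emph{regressive} if, for each $\xi$, it takes finitely many values on the sequences starting with $\xi$.

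A \emph{peeling of depth $\rho$} is a pair $(p,q)$ of functions on $\Sigma$ such that $q$ is regressive and has depth at most $\rho$, $p(X)$ is a countable ordinal determined by $q(X)$, and for all $W\in\Sigma$,
\begin{equation}\label{P}
\xi>\eta\ \text{ and }\ q(\xi\eta W)=q(\xi W)\quad\Longrightarrow\quad p(\xi W)>p(\eta W).
\end{equation}
\end{definition}

\begin{theorem}\label{peeling}
There are peelings $(p^j,q^j)$, for $j\in\N$, each of depth below $\lambda$, such that $\pi(X)=\min_jp^j(X)$ has the following properties.
\begin{enumerate}[(1)]
\item For each $\xi$ and all large enough $j$, $p^j$ agrees with $\pi$ on all sequences starting with $\xi$.
\item If $X(0)<\varphi_{\log\lambda}(\beta)$, then $\pi(X)$ belongs to $V_\beta=\{0,1,2,\om\}\cup\{\varphi_\delta(\xi):\xi<\beta\}$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:peeling}. We now set up an application of Lemma \ref{saving} which serves for both Theorem \ref{lowbound} and Theorem \ref{lowm}.

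Fix $n$ and $\beta$, let $\Omega=\varphi_{\log\lambda}(\beta)$, and let $L$ exhaust $\Omega$. For $x\in\N$, let $(p_x,q_x)$ be one of the peelings $(p^j,q^j)$ for which $p^j=\pi$ on all sequences starting in $L_x$. Order the values of $q_x$ linearly, and let $e_x(\xi\eta W)\in\{<,=,>\}$ record how $q_x(\xi\eta W)$ compares with $q_x(\xi W)$.

Skipping the second entry raises depth by at most $1$, so $e_x$ has depth below $\lambda$. A finite union of witnesses gives a tree $F_x$ of height below $\lambda$ which is a witness for $e_x$ and for every map $W\mapsto q_x(\xi W)$ with $\xi\in L_x$. By Lemmas \ref{labels} and \ref{cover}, there is an $\SD$-barrier $\E$ of height $\lambda$ such that $xz$ is $\E$-small whenever $z\in(F_x)^L$.

Let $N(x,y)$ be the number of values of $q_x$ on the sequences starting in $L_y$, and let $L^x_y$ be the finite set of values of $p_x$ on these sequences. Put $K(x)=3N(x,x)^{n+1}$. Let $G$ consist of $\emptyset$ and the nonempty sets $u$ such that, for some $x<\min u$,
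\begin{equation}\label{G}
|u|\le N(x,\min u)\qquad\text{or}\qquad u\in D(\om^\delta)^{L^x}.
\end{equation}
Only finitely many $x$ lie below a given number, so by Lemma \ref{labels} every singleton in $G$ has height below $\om^\delta$. Hence $\height(G)\le\om^\delta$. Let $\C$ be given by Lemma \ref{saving} for $\E$, $G$ and $K$.

Now let $s\in D(\Omega)^L$, and fix a decreasing $L$-labeling of $s$. We apply a function on $\Sigma$ to a set $u\subseteq s$ by applying it to the labels of the elements of $u$, followed by infinitely many zeros. For $v\in[s]^{n+1}$ with maximum $x$, put
\[
Q_v(z)=\big((q_x(x'z))_{x'\in v},\ e_x(z)\big).
\]
Conditions (i) and (ii) of Lemma \ref{saving} hold by the choice of $K$ and $\E$. Moreover $Q_v(z)$ determines $\pi(x'z)\in V_\beta$ for each $x'\in v$.

Whatever $d_v$ we choose, the resulting coloring has the following property. Let $tw$ be homogeneous, with $w\in\C$. Let $x'<y$ be in $t$, and suppose that $y$ has at least $n+1$ predecessors in $t$. Then
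\begin{equation}\label{descent}
\pi(x'w)>\pi(yw).
\end{equation}
Indeed, choose $v\in[t]^{n+1}$ with $x'\in v$ and $x=\max v<y$. By (b) we have $Q_v(yw)=Q_v(w)$, so $q_x(x'yw)=q_x(x'w)$. By \eqref{P}, $\pi(x'w)=p_x(x'w)>p_x(yw)\ge\pi(yw)$.

\begin{proof}[Proof of Theorem \ref{lowbound}]
Let $H=\bigcup_{i<k}H_i(d)$, so that $\height(H)\le\alpha=1+\alpha$.

First let $\lambda=0$, and let $L$ exhaust $\beta$. Choose an $\SD$-barrier $\A$ of height $\alpha$ with $H^L\subseteq S(\A)$. For $s\in D(\beta)^L$, pull $d$ back along a decreasing labeling. All homogeneous sets are then $\A$-small, so Lemmas \ref{labels} and \ref{badheight} give the bound.

Now let $\lambda$ be a limit, and use the setting above. The order type of $V_\beta$ is $4+\beta=\beta$, so we may regard $d$ as a coloring of $[V_\beta]^{n+1}$. Let $d_v(z)$ be the $d$-color of $\{\pi(xz):x\in v\}$ if this set has $n+1$ elements, and $0$ otherwise. Let $L'_x$ be the finite set of values of $\pi$ on the sequences starting in $L_x$.

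For a finite set $t$, let $t'$ result from deleting those of $t(1),\dots,t(n)$ that exist. The tree $F=\{t:t'\in H^{L'}\}$ has height at most $\alpha$. This is because the height of a singleton in $F$ exceeds its height in $H^{L'}$ by at most $n$, and $\alpha$ is a limit if $n>0$. Choose an $\SD$-barrier $\A$ of height $\alpha$ with $F\subseteq S(\A)$. Neither $\A$ nor $\C$ depends on $s$.

Let $c$ be the coloring of $[s]^{\C\oplus\mathbf n}$ given by Lemma \ref{saving}, and let $tw$ be homogeneous of color $i$, with $w\in\C$. By \eqref{descent}, the ordinals $\pi(xw)$ for $x\in t'$ form a decreasing $L'$-labeling of $t'$. It lies in $H_i(d)$, since $d_v(w)=i$ for all $v\in[t']^{n+1}$. So $t$ is $\A$-small. Thus $c$ has no homogeneous $(\C\oplus\mathbf n\oplus\A)$-size set. As $s\in D(\Omega)^L$ was arbitrary, Lemmas \ref{labels} and \ref{badheight} give $\Ram(\alpha)^{\lambda+n}_k\ge\Omega$.
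\end{proof}

When $\alpha$ is finite, the first few elements of $V_\beta$ matter. The functions $e_x$ and the tree $G$ are there to exclude them.

\begin{proof}[Proof of Theorem \ref{lowm}]
Use the setting above with $n=0$ and $\beta=mk-2+\iota(\lambda)$. Exactly $mk-2$ elements of $V_\beta$ exceed $\om^\delta$. Let $d\colon V_\beta\to k$ give each of the colors $0$ and $1$ to $m-1$ of them, and every other color to $m$ of them. Let $d$ be $0$ on the rest of $V_\beta$. Put $d_{\{x\}}(z)=d(\pi(xz))$, and let $c$ be given by Lemma \ref{saving}. It suffices to show that $c$ has no homogeneous set $tw$ with $|t|=m$ and $w\in\C$.

Suppose that $tw$ is one, of color $i$. Let $w=w_0w_1$ be as in (b), and let $y=\min w$. By (b) and \eqref{descent}, the $m$ ordinals $\pi(xw)$ for $x\in t$ are distinct and have $d$-color $i$. Fix $x\in t$. By (b), $q_x(xw)=q_x(xw^-)$, so \eqref{P} gives
\begin{equation}\label{last}
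\pi(xw)=p_x(xw^-)>p_x(w)\ge\pi(w).
\end{equation}

We claim that $p_x(w)\ge\om^\delta$. By (b), $e_x$ is constant on the sets $z$ with $w_1\subseteq z\subseteq w$. So the sequence $q_x(yw^{-j})$, for $1\le j\le|w_0|+1$, is constant or strictly monotone. Since $w_0\notin G$, we have $|w_0|>N(x,y)$, and the sequence must be constant. Hence the constant value of $e_x$ is ``$=$''. Applying \eqref{P} to the first two elements of $w^{-j}$ now gives $p_x(w^{-j})>p_x(w^{-(j+1)})$ whenever $j+1<|w_0|$. So $\la p_x(w^{-j}):j<|w_0|\ra$ is a decreasing $L^x$-labeling of $w_0$. As $w_0\notin G$, its first entry is at least $\om^\delta$ by \eqref{G}. This proves the claim.

By \eqref{last}, all $m$ ordinals $\pi(xw)$ exceed $\om^\delta$, and therefore $i\ge2$. Then (a) gives $d(\pi(w))=c(w)=i$. By \eqref{last} again, $\pi(w)$ is an $(m+1)$-st ordinal of $d$-color $i$, a contradiction.
\end{proof}

\section{The Upper Bound}\label{sec:up}

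The following theorem reduces all exponents to singletons and pairs.

\begin{theorem}\label{upbound}
Let $k\ge2$ and $\delta\ge1$.
\begin{enumerate}[(1)]
\item If $n\ge1$, $\rho$ is a limit and $\height(\Bad^{\mathbf n}_k(F))\le\rho$, then $\height(\Bad^{\one\oplus\mathbf n}_k(F))\le2^\rho$.
\item If $\nu<\om^{\delta+1}$, then $\Ram(\alpha)^{\om^\delta+\nu}_k\le\varphi_\delta(\Ram(\alpha)^{1+\nu}_k)$.
\item If $1\le m<\om$, then $\Ram(m)^{\om^\delta}_k\le\varphi_\delta(mk-2+\iota(\om^\delta))$.
\end{enumerate}
\end{theorem}

Before proving it we derive the results of Section \ref{sec:ordinals}.

\begin{proof}[Proof of Theorem \ref{main}]
Only the upper bounds remain. Applying Theorem \ref{upbound}(2) once for each term of $\lambda$ gives, for every $\alpha\ge1$,
\begin{equation}\label{reduce}
\Ram(\alpha)^{1+\lambda+n}_k\le\varphi_{\log\lambda}(\Ram(\alpha)^{1+n}_k).
\end{equation}
By Lemma \ref{pigeon}, $\Ram(\alpha)^1_k\le\alpha\otimes k$, which yields (1). For (2), use Theorem \ref{upbound}(3) for the last term of $\lambda$. For (3) and (4), note that $F=S(\one\oplus\mathbf n\oplus\A)$ has height $n+\alpha=\alpha$ when $\height(\A)=\alpha\ge\om$. Theorem \ref{pairs} and $n-1$ applications of Theorem \ref{upbound}(1) give $\Ram(\alpha)^{1+n}_k\le2_{n-1}(\om^{\mu\otimes k}\cdot r_k(m))$. Now use \eqref{reduce}.
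\end{proof}

\begin{proof}[Proof of Theorem \ref{allcolors}]
The functions $\varphi_{\log\lambda}$ and $2_{n-1}$ are continuous. Let $\alpha$ be infinite. If $n=0$, use Theorem \ref{main}(1) and $\sup_k\alpha\otimes k=\alpha\cdot\om$. If $n>0$, let $\om^\mu$ be the leading term of $\alpha$. Both bounds in Theorem \ref{main}(3) have supremum $\varphi_{\log\lambda}(2_{n-1}(\om^{\mu\cdot\om}))$. This equals $\varphi_{\log(\gamma-1)}(\alpha^\om)$, because $\om^{\mu\cdot\om}=\alpha^\om$ and $2^{\om^\xi}=\om^{\om^\xi}$ for infinite $\xi$.

Let $\alpha=m$ be finite. The numbers $\Ram(m)^{1+n}_k$ are finite and unbounded in $k$. This settles $\lambda=0$, and by \eqref{reduce} it gives the upper bound $\varphi_{\log\lambda}(\om)$ in general. For a limit $\lambda$, the lower bound follows from Theorem \ref{lowm} and $\Ram(m)^{\lambda+n}_k\ge\Ram(m)^\lambda_k$. To see the latter, pass from $c$ on $[s]^\C$ to the coloring $uw\mapsto c(w)$, where $|u|=n$ and $w\in\C$. If $t$ is homogeneous for the new coloring, then $t^{-n}$ is homogeneous for $c$.
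\end{proof}

The proof of Theorem \ref{upbound} uses prehomogeneous sets, following Erd\H{o}s and Rado \cite{ER}. Part (2) is a reworking of \cite[Section 7]{MMV}, and we include the argument because (3) refines it.

Fix $k$, a tree $F$, and nondegenerate fronts $\C$ and $\D$ with $\D\subseteq T(\C)$. Thus every element of $\C$ has an initial segment in $\D$. For a finite set $u$, let $P_u$ be the set of those $z>u$ for which there is a coloring $c\colon[uz]^\C\to k$, bad for $F,\dots,F$, with the following property: for each $a\in[u]^\D$, all elements of $[uz]^\C$ that extend $a$ have the same color. Call this color $c'(a)$, with $c'(a)=0$ if there is no such element. We refer to $c'$ as the \emph{induced coloring}.

Each $P_u$ is closed under subsets, and $U=\{u:P_u\ne\emptyset\}$ is a tree. For $u\in U$ let $h(u)=\height(P_u)$. We want to bound $h(\emptyset)$, since $P_\emptyset=\Bad^\C_k(F)$.

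\begin{lemma}\label{recursion}
We have $U\subseteq\Bad^\D_k(F)$. If $xz\in P_u$, then $ux\in U$ and
\[
z\in\Bad^{\C_{a_1}}_k(\cdots\Bad^{\C_{a_l}}_k(P_{ux})\cdots),
\]
where $a_1,\dots,a_l$ are the elements of $[ux]^\D$ with maximum $x$. Here $l\le2^{|u|}$.
\end{lemma}

\begin{proof}
A subset of $u$ which is homogeneous for $c'$ is homogeneous for $c$, which gives the first claim. Let $c$ witness $xz\in P_u$, and color $[z]^{\C_{a_j}}$ by $e\mapsto c(a_je)$. Any subset of $z$ which is homogeneous for all $l$ of these colorings belongs to $P_{ux}$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upbound}(1)]
Take $\C=\one\oplus\mathbf n$ and $\D=\mathbf n$. Each $\C_a$ with $a\in\D$ consists of singletons, so Lemmas \ref{recursion} and \ref{pigeon} give
\[
h(u)\le\sup\{h(ux)\otimes k^{2^{|u|}}+1:ux\in U\}.
\]
Define integers by $B(l,0)=1$ and $B(l,b+1)=B(l+1,b)\cdot k^{2^l}+1$. We claim that $\height_U(u)\le\om\cdot\eta+b$ implies $h(u)\le\om^\eta\cdot B(|u|,b)$, and argue by induction on $\om\cdot\eta+b$. If $b=0$, every $h(ux)$ is below $\om^\eta$, and so $h(u)\le\om^\eta$. If $b>0$, the claim follows from the recursion for $B$. Writing $\rho=\om\cdot\eta$, we get $h(\emptyset)\le\om^\eta=2^\rho$.
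\end{proof}

Call an ordinal $\kappa$ \emph{$\theta$-closed} if $\height(\Bad^\E_{k}(E))<\kappa$ for every front $\E$ of height below $\theta$, on any base, and every tree $E$ of subsets of that base with $\height(E)<\kappa$. By Lemma \ref{pigeon}, every power of $\om$ is $2$-closed.

\begin{lemma}\label{step}
Suppose that $\height(\C_a)<\theta$ for all $a\in\D$, and that $g$ is a strictly increasing function with $\theta$-closed values. Let $G$ be a well founded tree such that $h(u)<g(0)$ whenever $u\in U\setminus G$ and $u^*\in G$. Then $\height(\Bad^\C_k(F))\le g(\height(G))$.
\end{lemma}

\begin{proof}
We show by induction on $\height_G(u)$ that $h(u)\le g(\height_G(u))$ for $u\in U\cap G$. Let $\kappa=g(\height_G(u))$. If $ux\in U$, then $h(ux)<\kappa$, whether or not $ux\in G$. Since $\kappa$ is $\theta$-closed, Lemma \ref{recursion} shows that every singleton in $P_u$ has height below $\kappa$. Hence $h(u)\le\kappa$.
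\end{proof}

\begin{lemma}\label{closed}
For $\delta\ge1$, every value of $\varphi_\delta$ is $\om^\delta$-closed.
\end{lemma}

\begin{proof}
Argue by induction on $\delta$. Let $\kappa\in\ran\varphi_\delta$ and $\height(F)<\kappa$. We prove that $\height(\Bad^\C_k(F))<\kappa$ by a side induction on $\height(\C)<\om^\delta$. We may assume that the base is $\N$. Heights $0$ and $1$ are covered because $\kappa$ is $2$-closed.

If $\height(\C)$ is finite and at least $2$, put $\theta=2$ and $\epsilon=0$. If it is infinite, let $\theta=\om^\epsilon$ be its leading term. In both cases $\epsilon<\delta$, and the values of $\varphi_\epsilon$ are $\theta$-closed. Write $\height(\C)=\theta+\nu$, and let $\D$ be the front of minimal nodes of $T(\C)$ of height below $\theta$. The $\D$-small sets are the nodes of height at least $\theta$, so $\height(\D)\le1+\nu<\height(\C)$. Hence $G=\Bad^\D_k(F)$ has height below $\kappa$. Since $U\subseteq G$, Lemma \ref{step} gives $\height(\Bad^\C_k(F))\le\varphi_\epsilon(\height(G))<\kappa$.
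\end{proof}

\begin{proof}[Proof of Theorem \ref{upbound}(2)]
Let $\A$ and $\C$ be $\SD$-barriers of heights $\alpha$ and $\om^\delta+\nu$. Write $\C=\C^0\oplus\C^1$, with $\SD$-barriers of heights $\om^\delta$ and $\nu$. Then $\D=\one\oplus\C^1$ is an $\SD$-barrier of height $1+\nu$. For $a\in\D$, the front $\C_a=\C^0_{\max a}$ has height below $\om^\delta$. Put
\[
F=S(\C\oplus\A)\qquad\text{and}\qquad G=\Bad^\D_k(S(\D\oplus\A)).
\]
Since $\om^\delta\le\varphi_\delta(0)$, by Lemmas \ref{badheight}, \ref{step} and \ref{closed} it suffices to show that $h(u)<\om^\delta$ for $u\in U\setminus G$.

Let $z\in P_u$, with witness $c$. As $u\notin G$, the induced coloring has a homogeneous $(\D\oplus\A)$-size set $v\subseteq u$, say of color $i$. Suppose that $(\max u)z$ is $\C^0$-large. Then so is $(\max v)z$. Let $w$ be its $\C^0$-size initial segment, so that $v^*w\in\C\oplus\A$.

A $\C$-size subset of $v^*w$ has the form $e_1e_0$ with $e_1\in\C^1$ and $e_0\in\C^0$. As $e_0\not\subseteq w^-$, we have $\min e_0\le\max v$. So the $\D$-size initial segment of $e_1e_0$ lies in $v$, and $c(e_1e_0)=i$. Thus $v^*w$ is homogeneous, although $c$ is bad. We conclude that $P_u\subseteq S(\C^0_{\max u})$, a tree of height below $\om^\delta$.
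\end{proof}

\begin{proof}[Proof of Theorem \ref{upbound}(3)]
Let $\C$ be a smooth barrier of height $\om^\delta$, and take $\D=\one$ and $F=S(\C\oplus\mathbf m)$. We apply Lemma \ref{step} with $g(\xi)=\varphi_\delta(\iota(\om^\delta)+\xi)$ and with $G$ the tree of sets of at most $mk-2$ elements. Since $\om^\delta+1<g(0)$, it suffices to show that $P_u\subseteq S(\C\oplus\one)$ when $|u|=mk-1$.

Otherwise $P_u$ contains some $z\in\C\oplus\one$. Let $c$ be a witness. Since $(\max u)z$ is $\C$-large, the preceding proof shows that the induced coloring of $u$ takes no color $m+1$ times. So it takes one color $i$ exactly $m-1$ times, and every other color $m$ times.

If some $w\in[z]^\C$ had a color $j\ne i$, then the $m$ points of $u$ of color $j$, followed by $w$, would form a homogeneous $(\C\oplus\mathbf m)$-size set. So $z$ is homogeneous of color $i$. But then the $m-1$ points of color $i$, followed by $z$, form such a set. This contradicts the badness of $c$.
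\end{proof}

\section{Construction of the Peelings}\label{sec:peeling}

It remains to prove Theorem \ref{peeling}. We first show that peelings can be composed. Given a peeling $(p,q)$, let $\bar p(X)=\la p(X^{-j}):j\in\N\ra$.

\begin{lemma}\label{compose}
If $(p,q)$ and $(p',q')$ are peelings of depths $\rho$ and $\rho'$, then
\[
p''(X)=p'(\bar p(X)),\qquad q''(X)=\big(q(X),q'(\bar p(X))\big)
\]
define a peeling of depth $\rho+\rho'$. We call it $(p,q)$ \emph{followed by} $(p',q')$.
\end{lemma}

\begin{proof}
The function $q''$ is regressive and determines $p''$. Let $\xi>\eta$ and $q''(\xi\eta W)=q''(\xi W)$. Then $\xi'=p(\xi\eta W)=p(\xi W)$ exceeds $\eta'=p(\eta W)$. The map $\bar p$ sends $\xi\eta W$, $\xi W$ and $\eta W$ to $\xi'\eta'W'$, $\xi'W'$ and $\eta'W'$, where $W'=\bar p(W)$. So \eqref{P} for $(p',q')$ gives \eqref{P} for $(p'',q'')$.

For the depth, let $F$ and $F'$ be witnesses for $q$ and $q'$. Let $L_\xi$ be the set of values of $p$ on the sequences starting with $\xi$, and let $E=(F')^L$, so that $\height(E)\le\rho'$. For $\tau\notin E$, let $l(\tau)\ge1$ be the length of its shortest initial segment outside $E$. Put
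\[
F''=E\cup\{\tau\notin E:\tau^{-j}\in F\text{ for some }j<l(\tau)\}.
\]
Rank a nonempty $\tau\in E$ by $\rho+\height_E(\tau)$. Rank $\tau\in F''\setminus E$ by the largest $\height_F(\tau^{-j})$ with $j<l(\tau)$ and $\tau^{-j}\in F$, which is below $\rho$. This shows that $\height(F'')\le\rho+\rho'$.

If $\tau\notin F''$ and $\tau\sqsubseteq X$, then $\tau$ determines $q(X^{-j})$ for all $j<l(\tau)$. So it determines $q(X)$ and the first $l(\tau)$ entries of $\bar p(X)$. These entries label a sequence outside $E$, so they form a sequence outside $F'$ and determine $q'(\bar p(X))$.
\end{proof}

Property \eqref{P} comes from binary expansions, so we use a Veblen hierarchy in base $2$. Let $\psi_0(0)=0$ and $\psi_0(1+\xi)=2^\xi$. This is a normal function. For $\delta>0$, let $\psi_\delta$ enumerate the common fixed points of the $\psi_\epsilon$ with $\epsilon<\delta$. From $2^{\om\cdot\xi}=\om^\xi$ we get $\ran\psi_1=\{0,1,2,\om\}\cup\ran\varphi_1$. By induction, $\ran\psi_\delta=\{0,1,2\}\cup\ran\varphi_\delta$ for $\delta\ge2$. In particular,
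\begin{equation}\label{psiphi}
\psi_\delta(\xi)=\varphi_\delta(\xi)\qquad\text{for }\delta\ge1\text{ and }\xi\ge\om.
\end{equation}

\begin{lemma}\label{single}
For each countable $\delta$ there is a peeling $(p_\delta,q_\delta)$ of depth $\om^\delta$ such that:
\begin{enumerate}[(a)]
\item $\psi_\delta(p_\delta(X))\le X(0)$;
\item if $X(0)\le X(1)$, then $p_\delta(X)=0$;
\item if $X(0)=\psi_\delta(\xi)>X(1)$, then $p_\delta(X)=\xi$.
\end{enumerate}
If $\delta>0$, there are also peelings $(p^j,q^j)$ of depth below $\om^\delta$ such that:
\begin{enumerate}[(a), start=4]
\item $p^j(X)$ is nonincreasing in $j$, and for each $\xi$ there is $j(\xi)$ such that $p^j(X)=\psi_\delta(p_\delta(X))$ whenever $X(0)=\xi$ and $j\ge j(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\delta$. Let $p_0(X)=q_0(X)$ be $1+\Delta(X(0),X(1))$, computed in base $2$, if $X(0)>X(1)$, and $0$ otherwise. This function is regressive, has depth at most $1$, and satisfies (a)--(c). Suppose $\xi>\eta$ and $q_0(\xi\eta W)=q_0(\xi W)=1+\zeta$. Then $\eta$ and $W(0)$ both have digit $0$ at $\zeta$, and both agree with $\xi$ above $\zeta$. Hence $p_0(\eta W)<1+\zeta$, which is \eqref{P}.

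Let $\delta>0$, and let $(\epsilon_j)_{j\in\N}$ list the ordinals below $\delta$, each infinitely often. Start from the trivial peeling $p^0(X)=q^0(X)=X(0)$, of depth $0$. Let $(p^{j+1},q^{j+1})$ be $(p^j,q^j)$ followed by $(p_{\epsilon_j},q_{\epsilon_j})$. By Lemma \ref{compose}, all these have depth below $\om^\delta$. By (a), the ordinals $\eta_j=p^j(X)$ satisfy
\begin{equation}\label{chain}
\eta_{j+1}\le\psi_{\epsilon_j}(\eta_{j+1})\le\eta_j\qquad\text{for all }j.
\end{equation}
Any sequence satisfying \eqref{chain} is eventually constant, and its final value is fixed by every $\psi_\epsilon$ with $\epsilon<\delta$. So we can define $p_\delta$ by $\psi_\delta(p_\delta(X))=\min_jp^j(X)$. Then (a) holds, and (b) follows from (b) for $\epsilon_0$.

Suppose that $\eta=p^j(X)$ is in $\ran\psi_\delta$. If $p^j(X^-)\ge\eta$, then $p^{j+1}(X)=0$ by (b). If $p^j(X^-)<\eta$, then $p^{j+1}(X)=\eta$ by (c), and still $p^{j+1}(X^-)<\eta$, so the value $\eta$ persists forever. For $j=0$ this proves (c). In either case, the sequence $p^{j+1}(X),p^{j+2}(X),\dots$ is constant.

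To prove (d), fix $\xi$. Consider the tree formed by the sequences $\la p^l(X):l<j\ra$, for $X(0)=\xi$ and $j\in\N$, that have no entry in $\ran\psi_\delta$. It is finitely branching, because each $p^l$ is regressive. It has no infinite branch, because a branch would satisfy \eqref{chain} and so reach $\ran\psi_\delta$. By K\"onig's lemma the tree is finite. With the preceding paragraph, this gives $j(\xi)$.

Finally put $q_\delta(X)=(X(0),q^{j(X(0))}(X))$. This function is regressive and determines $p_\delta$. If $F^j$ is a witness for $q^j$ of height below $\om^\delta$, then $\{\emptyset\}\cup\{\xi\sigma:\xi\sigma\in F^{j(\xi)}\}$ is a witness for $q_\delta$ of height at most $\om^\delta$. If $\xi>\eta$ and $q_\delta(\xi\eta W)=q_\delta(\xi W)$, then for $j=j(\xi)$ we have
\[
\psi_\delta(p_\delta(\xi W))=p^j(\xi W)>p^j(\eta W)\ge\psi_\delta(p_\delta(\eta W)).
\]
This proves \eqref{P}.
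\end{proof}

\begin{proof}[Proof of Theorem \ref{peeling}]
Write $\lambda=\om^{\delta_1}+\dots+\om^{\delta_N}+\om^\delta$ in Cantor normal form, where $N\ge0$. Let $(p',q')$ be the trivial peeling followed by $(p_{\delta_1},q_{\delta_1}),\dots,(p_{\delta_N},q_{\delta_N})$, in this order. By Lemma \ref{single}(a),
\[
\psi_{\delta_1}(\cdots\psi_{\delta_N}(p'(X))\cdots)\le X(0).
\]
The required peelings are $(p',q')$ followed by each of the peelings in Lemma \ref{single}(d). Their depths are below $\lambda$ by Lemma \ref{compose}. Property (1) follows from (d), since $p'$ is regressive.

For (2), note that $\pi(X)\in\ran\psi_\delta$ and $\pi(X)\le p'(X)$. If $\pi(X)\ge\varphi_\delta(\beta)$, then the last display and \eqref{psiphi} give $X(0)\ge\varphi_{\log\lambda}(\beta)$. So $X(0)<\varphi_{\log\lambda}(\beta)$ implies $\pi(X)\in V_\beta$.
\end{proof}

\end{document}
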